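\documentclass{elsart}
\usepackage{amssymb,amsmath}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\F{\mathcal{F}}
\def\tr{\mathop{\rm tr}\nolimits}

\begin{document}

\begin{frontmatter}
\title{Exact logarithmic relaxation and aging\\ in a model of the cellulose network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the slow dynamics of a three-dimensional network of interacting stiff rods, standing for cellulose microfibrils, joined by xyloglucan chains that bind and unbind one monomer at a time. The model has no quenched disorder and no prescribed distribution of barriers. We prove that, at any fixed temperature, the orientational correlation function tends to $\Phi(1-\ln t/\ln t_*)$. Here $t_*$ is a large time set by the age of the sample or by the chain length, and $\Phi(p)$ is the static Edwards--Anderson parameter of the network in which a fraction $p$ of the crosslinks is permanent. The law holds in the thermodynamic limit and over an unbounded number of decades. A corresponding law governs the creep of a rod under a force of any strength. We evaluate $\Phi$ for dense crosslinking. Weakening the rod--xyloglucan bonds from $\varepsilon_0$ to $\varepsilon$ multiplies the logarithmic rate by $\varepsilon_0/\varepsilon$. Frustration of the network is not needed for the logarithm to appear.
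\end{abstract}
\end{frontmatter}

\section{Introduction}

The wall of a growing plant cell contains stiff cellulose microfibrils and flexible polysaccharides, such as xyloglucan, which adsorb on the fibrils and can connect them~\cite{cosgrove}. Under constant load the wall extends linearly in the logarithm of time, and loosening proteins increase the slope of this law without changing its form~\cite{nieuwland}.

Manyuhina, Fasolino and Katsnelson~\cite{mfk} simulated 288 rods joined by breakable crosslinks. They fitted the orientational correlation function by $A-c\log t$ over two decades, observed that $c$ grows when the rod--xyloglucan bonds are weakened, and attributed the slow decay to frustration. A simulation cannot decide whether such a logarithm is an asymptotic law or a crossover. Later simulations of a transient network found logarithmic decay over nearly five decades in one regime, and identified it as a crossover between two relaxation processes in another~\cite{chaudhuri}.

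Several theories produce logarithms. Mode-coupling theory does so near special points of the phase diagram~\cite{gotze}. Other approaches start from a broad distribution of rates or waiting times~\cite{amir,lomholt}, or use scaling arguments for the barriers of a disordered solid~\cite{korchinski}. Logarithmic aging has been proved for a particle in a quenched random force field~\cite{dgz} and for interacting diffusions in their marginal dimension, two~\cite{dembo}. The result closest to ours is due to Bertin and Bouchaud~\cite{bertin}. For one particle hopping among random traps, exactly at the glass temperature, they found the correlation $1-\ln t/\ln t_w$, where $t_w$ is the age. None of these works derives the law for an interacting three-dimensional network from its binding kinetics.

We give such a derivation. Our model keeps the rods and breakable crosslinks of Ref.~\cite{mfk}, but resolves each xyloglucan molecule into identical monomers. Moving $k$ monomers from one fibril to another leaves the binding energy unchanged and requires crossing a barrier $k\varepsilon$. This degeneracy makes each chain behave like a critical trap model at every temperature. Our main result, Theorem~\ref{th:main}, solves the many-body problem of rods coupled by such chains:
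\begin{equation}\label{eq:law}
\big\langle P_2({\bf n}(t)\cdot{\bf n}(0))\big\rangle\simeq
\Phi\Big(1-\frac{\ln t}{\ln t_*}\Big).
\end{equation}
The idea that only surviving crosslinks carry memory goes back to Green and Tobolsky~\cite{green}. Here it is proved on the logarithmic time scale, without a mean-field, harmonic or weak-coupling approximation.

Below we define the model, determine the static distribution of barriers and the function $\Phi$, prove Eq.~(\ref{eq:law}), and discuss the roles of loosening and frustration.

\section{Model and Preparation Protocol}

We set $k_B=1$. The rods are labelled by the sites $i$ of $\mathbb{Z}^3$. The state $x_i=({\bf r}_i,R_i)$ of a rod consists of a displacement within a bounded cell and a rotation matrix. Its director is ${\bf n}_i=R_i{\bf e}_3$, and $dx_i$ denotes the uniform probability measure. The direct rod--rod energy $H$ is a sum of uniformly bounded terms of bounded range, of arbitrary form and strength. We fix any Gibbs state $\pi$ of $H$ at temperature $T>0$.

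Each pair of neighbouring rods shares $z$ chains of $M$ monomers. A chain is anchored at one end in one of the two rods, its host. It can peel off the host from its free end, and the released tail can zip onto the other rod, starting from the monomer nearest to the host. Its \emph{zipper state} is $\zeta=(k,a)$ with $0\le a\le k\le M$, meaning that $k$ monomers have left the host and $a$ of them are bound to the other rod. We call $k$ the \emph{depth}, and call the chain \emph{bridged} if $a\ge1$.

Each bound monomer has energy $-\varepsilon<0$, and we put $q=e^{-\varepsilon/T}$. The moves are listed in Table~\ref{tab}. They obey detailed balance with weights $m(k,a)=q^{k-a}$. A chain is thus a two-sided version of Kittel's zipper~\cite{kittel}. Its states form a comb with root $o=(0,0)$, whose teeth act as traps, as in biased diffusion on combs~\cite{white}.

\begin{table}[h]
\caption{Moves of a xyloglucan chain}\label{tab}
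\centering
\begin{tabular}{lll}\hline
Move & Transition & Rate\\ \hline
release from the host & $(k,0)\to(k+1,0)$ & $q$\\
binding to the host & $(k+1,0)\to(k,0)$ & $1$\\
binding to the other rod & $(k,a)\to(k,a+1)$ & $1$\\
release from the other rod & $(k,a+1)\to(k,a)$ & $q$\\ \hline
\end{tabular}
\end{table}

A bridged chain couples its rods by a bounded energy $U(x_i,x_j;y)$. The variable $y$ is the rest geometry of the junction, the analogue of the rest length of a crosslink in Ref.~\cite{mfk}. It is drawn from $e^{-U/T}dy$ when $a$ changes from 0 to 1, and is kept until $a$ returns to 0. Here $dy$ is a probability measure, and we require
\begin{equation}\label{eq:norm}
\int e^{-U(x_i,x_j;y)/T}dy=1\qquad\text{for all }x_i,x_j.
\end{equation}
Thus a junction forms equally easily in all configurations of the two rods. Our explicit example is a torsional spring whose rest geometry is a rotation, with $dy$ the Haar measure:
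\begin{equation}\label{eq:spring}
U=-\tfrac12\kappa\tr(R_i\,y\,R_j^{\sf T})+{\rm const},\qquad\beta=\kappa/T>0.
\end{equation}

The rods in a finite set $\Lambda\ni0$ are mobile and the others are clamped. Only the chains touching $\Lambda$ matter. Mobile rods jump one at a time, at bounded rates that obey detailed balance for $H+\sum U$. We assume that the motion of one rod in frozen surroundings has a spectral gap bounded below, uniformly in the surroundings. Heat-bath dynamics is an example. Nothing is assumed about collective relaxation.

The sample is prepared by drawing all rods from $\pi$ and placing every chain in the state $o$. It ages for a time $t_w$ with monomer binding energy $\varepsilon_0$. We then reset the clock to zero and set the binding energy to $\varepsilon\le\varepsilon_0$. Equality describes an untreated sample, and $\varepsilon<\varepsilon_0$ describes loosening. We allow either $M=\infty$ or $t_w=\infty$, the latter meaning equilibrium at $\varepsilon_0$. Define
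\begin{equation}\label{eq:L}
L=\min\Big\{M,\frac T{\varepsilon_0}\ln t_w\Big\},\qquad
t_*=q^{-L}=\min\big\{e^{M\varepsilon/T},\,t_w^{\,\varepsilon/\varepsilon_0}\big\}.
\end{equation}
We study $L\to\infty$ with $T$, $z$ and all energies fixed. For $M=\infty$ this is the long-time limit of one fixed model.

For a scalar or vector function $f$ of $x_0$ with $|f|\le1$, write $f(t)=f(x_0(t))$ and
\begin{equation}
C(t)=\E[f(0)\cdot f(t)],
\end{equation}
where $\E$ averages over the preparation and the dynamics. The choice
\begin{equation}\label{eq:f}
f=\sqrt{3/2}\,\big({\bf n}_0{\bf n}_0^{\sf T}-\tfrac13{\bf 1}\big),
\end{equation}
with the Frobenius scalar product, has $|f|=1$ and gives the correlator in Eq.~(\ref{eq:law}).

\section{Static signatures of the aged network}

The rates in Table~\ref{tab} do not involve $x$ or $y$, so the zipper states of different chains are independent Markov processes. The remaining variables have a simple distribution, even out of equilibrium.

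\begin{lem}\label{lem:joint}
Condition on the complete histories of all zipper states. At every time the rods have law $\pi$. Given the rods, the junctions of the bridged chains are independent, with laws $e^{-U/T}dy$.
\end{lem}

\begin{pf}
This holds at preparation and in equilibrium. Between zipper moves it is preserved by detailed balance for the rods. Creating a junction multiplies the law by $e^{-U/T}dy$. Discarding one integrates this factor to unity, by Eq.~(\ref{eq:norm}). The other zipper moves change neither $x$ nor $y$. \qed
\end{pf}

We next find the distribution of depths. Write the law of one zipper at time $s$ as $m(\zeta)h_s(\zeta)$, and put $\|h\|^2=\sum_\zeta mh^2$. Suppose that $h_0\le1$. By reversibility $h_s$ evolves under a self-adjoint Markov semigroup, so $h_s\le1$ and $\|h_s\|\le\|h_0\|\le1$.

Give each edge of the comb the conductance $m\times{\rm rate}$. The path from $o$ to $(k,a)$ then has resistance at most
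\begin{equation}\label{eq:res}
\mathcal{R}_k=2q^{-k}/(1-q).
\end{equation}
By the spectral theorem, the Dirichlet form of $h_s$ is at most $\sup_{\omega\ge0}\omega e^{-2\omega s}\le1/s$. The Cauchy--Schwarz inequality along the path therefore gives
\begin{equation}\label{eq:flat}
|h_s(k,a)-h_s(o)|^2\le\mathcal{R}_k/s .
\end{equation}
Since $h_s\le1$, the state $(k,0)$ has probability at most $q^k$, and the flux into it is at most $3q^k$. Hence
\begin{equation}\label{eq:flux}
\P\{\text{some $(k,0)$ with $k>K$ is visited during }[0,s]\}\le\frac{(1+3s)q^K}{1-q}.
\end{equation}
Finally, each depth has total weight at most $1/(1-q)$. By Cauchy--Schwarz,
\begin{equation}\label{eq:band}
\P\{K<k(s)\le K'\}^2\le\|h_s\|^2\,\frac{K'-K+1}{1-q}.
\end{equation}

\begin{lem}\label{lem:flat}
At the start of the measurement, $h_0\le1$ and, for large $L$, $\|h_0\|^2\le3/L$. As $L\to\infty$, the law of $k/L$ tends to the uniform law on $[0,1]$.
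\end{lem}

\begin{pf}
First let $\varepsilon=\varepsilon_0$. If $t_w=\infty$, then $h_0=1/\sum m$ and depth $k$ has weight $(1-q^{k+1})/(1-q)$, which gives all the claims.

Otherwise let $\bar h_s$ be the density during aging, so that $\bar h_0$ is the indicator of $o$ and $h_0=\bar h_{t_w}\le1$. We have $t_w\ge q^{-L}$. By Eq.~(\ref{eq:flat}), for $s\ge t_w$ the function $\bar h_s$ is constant on $k\le(1-\delta)L$ up to $O(q^{\delta L/2})$. Take $\delta=1/2$. The states with $k\le L/2$ have total weight at least $L/2$, so normalization gives $\bar h_s(o)\le3/L$ for large $L$. Reversibility then yields $\|h_0\|^2=\bar h_{2t_w}(o)\le3/L$.

Now take $\delta$ small. For large $L$ the band $|k-L|\le\delta L$ has probability $O(\sqrt\delta)$, by Eq.~(\ref{eq:band}). Larger depths are impossible if $L=M$. If $L<M$, then $t_w=q^{-L}$ and they have probability $O(q^{\delta L})$, by Eq.~(\ref{eq:flux}). On the remaining range $h_0$ is constant up to an exponentially small error, so there $k/L$ is asymptotically uniform. Let $\delta\to0$.

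Lowering $\varepsilon_0$ to $\varepsilon$ leaves the law $mh_0$ unchanged and increases $m$. It therefore decreases both $h_0$ and $\|h_0\|^2=\sum(mh_0)h_0$. \qed
\end{pf}

The kinetics thus generates a flat distribution of the barriers $k\varepsilon$.

The second static quantity measures how well a set of junctions fixes a rod. Draw the rods from $\pi$, retain each chain independently with probability $p$, and give each retained chain a junction drawn from $e^{-U/T}dy$. This is an ensemble of permanent networks of the Deam--Edwards type~\cite{deam,xing}. Let $\F_\Lambda(S)$ denote the data consisting of the retained set $S$, its junctions, and the rods outside $\Lambda$. The thermal average of $f$ in the permanent network is $\hat f=\E[f|\F_\Lambda(S)]$, and the Edwards--Anderson parameter is
\begin{equation}
\Phi_\Lambda(p)=\E|\hat f|^2,\qquad\Phi(p)=\lim_{\Lambda\uparrow\mathbb{Z}^3}\Phi_\Lambda(p).
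\end{equation}
Conditioning on more data increases the norm of a conditional expectation. Hence the polynomial $\Phi_\Lambda(p)$ is nondecreasing in $p$ and nonincreasing in $\Lambda$. The limit $\Phi$ exists and is nondecreasing. In particular, it is continuous outside a countable set and differentiable almost everywhere.

For the spring (\ref{eq:spring}) we can evaluate $\Phi$. The strain $Z=R_iyR_j^{\sf T}$ of a junction is independent of the rods. It is a rotation about a uniform axis, by an angle $\theta\in[0,\pi]$ with density proportional to $(1-\cos\theta)e^{\beta\cos\theta}$. Put
\begin{align}
I&=\tfrac13\beta^2\,\E\sin^2\theta=\tfrac13\beta\,\E(1+2\cos\theta),\label{eq:I}\\
G&=\int_{[-\pi,\pi]^3}\frac{d^3k}{(2\pi)^3}\,\frac1{6-2\sum_\alpha\cos k_\alpha}\approx0.2527 .
\end{align}
The two forms of $I$ agree, as one sees by integrating the derivative of $\sin\theta(1-\cos\theta)e^{\beta\cos\theta}$. For stiff springs $I\simeq\beta$. Watson's integral $G$ is the resistance from 0 to infinity in a cubic lattice of unit resistors. The facts on electrical networks used below can be found in Ref.~\cite{lyons}.

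\begin{prop}\label{prop:static}
Take Eqs.~(\ref{eq:spring}) and (\ref{eq:f}), and let the terms of $H$ have bounded continuous derivatives in the orientations. For fixed $\beta$ and $0<p\le1$,
\begin{equation}\label{eq:dense}
\Phi(p)=1-\frac{6G}{zpI}\,(1+o(1))\qquad(z\to\infty).
\end{equation}
If $H=0$ then, for every $z$, one has $\Phi'(p)>0$ at each $p\in(0,1)$ where $\Phi$ is positive and differentiable.
\end{prop}

This auxiliary calculation adapts two known tools for estimating rotations: the Cram\'er--Rao bound~\cite{boumal}, and the average over paths of Abbe et al.~\cite{abbe} (see also Ref.~\cite{garban}). We use the following theorem of Benjamini, Pemantle and Peres~\cite{bpp}. There is a random infinite path from 0, with steps ${\bf e}_1,{\bf e}_2,{\bf e}_3$, such that the number $X_*$ of edges shared by two independent copies has an exponential tail.

\begin{pf}
The quantity $1-\Phi_\Lambda=\E|f-\hat f|^2$ is the least mean-square error with which $f$ can be estimated from $\F_\Lambda(S)$. We bound it on both sides.

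\emph{Lower bound.} Let $\varphi$ be a function on the lattice, supported in $\Lambda$, with $\varphi_0=1$. Put $\mathcal{E}(\varphi)=\sum_{\langle ij\rangle}(\varphi_i-\varphi_j)^2$. Let $D_\alpha$ generate the rotation of every rod $i$ about the fixed axis $\alpha$ with angular velocity $\varphi_i$. Define
$$
\Sigma_\alpha=D_\alpha\Big(H+\sum_SU\Big)\Big/T,\qquad V_\alpha=(f-\hat f)\cdot D_\alpha f.
$$
Given the rods and $S$, the junction terms of the vector $\Sigma$ are independent, with mean zero and covariance $I(\varphi_i-\varphi_j)^2{\bf 1}$. Its component normal to ${\bf n}_0$ thus obeys $\E|\Sigma_\perp|^2\le2zpI\mathcal{E}(\varphi)+b_\varphi$, with $b_\varphi$ independent of $z$ and $\Lambda$.

From Eq.~(\ref{eq:f}), $V$ is normal to ${\bf n}_0$ and $|V|^2\le3|f-\hat f|^2$. Also $\sum_\alpha|D_\alpha f|^2=6$ and $\sum_\alpha D_\alpha^2f=-6f$, so that $\sum_\alpha D_\alpha V_\alpha=6\hat f\cdot f$. Integration by parts at fixed $\F_\Lambda(S)$ gives $6\Phi_\Lambda=\E[V\cdot\Sigma_\perp]$. Applying Cauchy--Schwarz and letting $\Lambda\uparrow\mathbb{Z}^3$, we obtain
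\begin{equation}\label{eq:lower}
1-\Phi\ge\frac{12\,\Phi^2}{2zpI\mathcal{E}(\varphi)+b_\varphi}.
\end{equation}

\emph{Upper bound.} On each edge, sum the retained matrices $y$. Let $\bar y$ be the orthogonal polar factor of the sum if its determinant is positive, and a uniformly random rotation otherwise. The matrices $\bar Z_{ij}=R_i\bar yR_j^{\sf T}$ are independent of each other and of the rods. Their law is invariant under conjugation, so $\E\bar Z=\lambda{\bf 1}$ with $1-\lambda=\E|\bar Z-{\bf 1}|^2/6$.

By Eq.~(\ref{eq:I}), the average of $N$ strains is $(I/\beta){\bf 1}+\Delta$ with $\E\Delta=0$. Then $\bar Z={\bf 1}+\beta(\Delta-\Delta^{\sf T})/(2I)+O(|\Delta|^2)$. This estimate holds for all $\Delta$, since $\bar Z$ is bounded. We have $|Z-Z^{\sf T}|^2=8\sin^2\theta$ and $\E|\Delta|^4=O(N^{-2})$. At fixed $N$, therefore, $\E|\bar Z-{\bf 1}|^2/6=1/(NI)+O(N^{-3/2})$. Averaging over the binomial variable $N$ gives
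\begin{equation}\label{eq:lambda}
1-\lambda=(1+o(1))/(zpI).
\end{equation}

Take a random self-avoiding path from 0 to infinity such that any two realizations traverse their common edges in the same direction and order. Let $X$ be the number of edges shared by two independent copies. Stop the path when it leaves $\Lambda$, multiply the matrices $\bar Z/\lambda$ along it (with $\bar Z_{ji}=\bar Z_{ij}^{\sf T}$), and let $W$ be the average of this product over the path. The intermediate rotations cancel, so ${\bf v}=W^{\sf T}{\bf n}_0$ depends only on the $\bar y$ and on clamped rods.

Clearly $\E W={\bf 1}$. In $\E WW^{\sf T}$ each unshared edge averages to ${\bf 1}$, and the shared matrices then cancel in pairs, each pair leaving a factor $\lambda^{-2}$. Hence $\E|{\bf v}-{\bf n}_0|^2\le\E\lambda^{-2X}-1$. If we estimate $f$ by its value in the direction of ${\bf v}$, the squared error is $3\sin^2\angle({\bf v},{\bf n}_0)\le3|{\bf v}-{\bf n}_0|^2$. Thus
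\begin{equation}\label{eq:upper}
1-\Phi\le3\,(\E\lambda^{-2X}-1).
\end{equation}

\emph{Choice of the path.} Send a unit current from 0 to the grounded surface $|i|_1=\ell$. At each site let the path choose an outgoing edge with probability proportional to its current. Each edge is then used with probability equal to its current. The mean number of shared inner edges is therefore the effective resistance, which is at most $G$. From the exit point continue with the path of Ref.~\cite{bpp}, reflected into an octant containing that point. The voltage decreases along the inner part and $|i|_1$ increases along the outer part, so the ordering condition holds.

Let $X_{\rm out}$ count the shared outer edges. For $\eta>0$,
$$
\E(1+\eta)^{X_{\rm out}}=\sum_{A}\eta^{|A|}\,\P\{A\subset\text{outer part}\}^2\le\E(1+\eta)^{X_*},
$$
where $A$ runs over finite sets of edges and we applied Jensen's inequality to the exit point. So $X$ has an exponential moment.

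Moreover, $\E X_{\rm out}$ is the sum of the squared probabilities that the outer part uses each edge. These probabilities form a sum of eight convolutions, each of a fixed square-summable function with a part of the exit distribution. The largest exit probability is at most six times the largest value of the lattice Green function on $|i|_1=\ell-1$, and so tends to zero. Approximating the fixed functions by finitely supported ones gives $\E X_{\rm out}\to0$ as $\ell\to\infty$.

At fixed $\ell$, Eqs.~(\ref{eq:lambda}) and (\ref{eq:upper}) give $\limsup_z zpI(1-\Phi)\le6\E X$. Letting $\ell\to\infty$ bounds this by $6G$. In particular $\Phi\to1$. Equation~(\ref{eq:lower}) and $\inf_\varphi\mathcal{E}(\varphi)=1/G$ then give the matching lower bound.

\emph{Positive slope.} Let $H=0$. Let $\psi(A)$ be the value of $\E|\hat f|^2$ when the retained chains at rod 0 form the set $A$ and the other chains are retained with probability $p$. The function $\psi$ is nondecreasing, vanishes on the empty set by isotropy, and is at least $\Phi_\Lambda(p)$ on the full set. Retain the $6z$ chains at rod 0 with probability $r$. Then $d\,\E\psi/dr$ is a sum of all the increments of $\psi$ under addition of one chain, with weights at least $\min(r,1-r)^{6z-1}$. Adding the chains in a fixed order gives, for $p'>p$,
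$$
\Phi_\Lambda(p')-\Phi_\Lambda(p)\ge\Phi_\Lambda(p)\int_p^{p'}\min(r,1-r)^{6z-1}dr .
$$
The claim follows on letting $\Lambda\uparrow\mathbb{Z}^3$. \qed
\end{pf}

\section{Logarithmic relaxation}

We now return to general $H$, $U$ and $f$, and show that the static function $\Phi$ determines the dynamics.

\begin{thm}\label{th:main}
Let $0<u<1$, let $\Phi$ be continuous at $1-u$, and put $t=t_*^{\,u}$. For every $\eta>0$ there are a finite set $B$ and a number $L_0$ such that
\begin{equation}\label{eq:main}
\frac1t\int_t^{2t}\big|C(s)-\Phi(1-u)\big|\,ds\le\eta
\end{equation}
for all $L\ge L_0$ and all finite $\Lambda\supset B$.
\end{thm}

The difficulty is that a large network need not equilibrate by time $t$, and that new junctions record the configuration left by old ones. We must show that they do not pass on any memory beyond that held by the surviving junctions. We do this by bounding the total loss of memory and examining only the fixed region $B$.

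\begin{pf}
Fix a finite set $B\ni0$ and a small $\delta>0$. Put $K=(u-\delta)L$ and $K'=(u+\delta)L$. Call a chain \emph{shallow} if $k\le K$ and \emph{deep} otherwise. Let $L$ be large and $s\in[t,2t]$.

\emph{Step 1: surviving junctions.} Let $S$ be the set of chains that have $k>K'$ at time 0 and stay bridged throughout $[0,2t]$. Let $S_s\supset S$ be the set of deep bridged chains at time $s$. Each of these sets contains the chains independently, with probabilities that we call $p$ and $p_s$.

By Eq.~(\ref{eq:flux}), a chain visits an unbridged state of depth above $K'$ during $[0,2t]$ with probability $O(q^{\delta L})$. By Lemma~\ref{lem:flat}, both $p$ and $\P\{k(s)>K'\}$ therefore tend to $1-u-\delta$. By Eq.~(\ref{eq:band}) and $\|h_s\|^2\le3/L$, the band $K<k(s)\le K'$ has probability at most $b\sqrt\delta$, where $b=3/\sqrt{1-q}$. Hence
\begin{equation}\label{eq:p}
1-u-2\delta\le p\le p_s\le1-u+b\sqrt\delta .
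\end{equation}
For small $\delta$ a chain is shallow with probability at least $u/2$. The mean of $h_s$ over the shallow states is then at least ${\rm const}/L$, while its variation there is $O(q^{\delta L/2})$ by Eq.~(\ref{eq:flat}). So any two values of $h_s$ on shallow states differ by a factor of at most 2.

\emph{Step 2: total loss of memory.} Let $\xi$ be the full state of the rods, zippers and junctions. Let $\nu_s$ be its law at time $s$, and $r(\xi,d\xi')$ its jump rates. For all $s\ge0$ define
$$
g_s(\xi)=\E[f(0)\,|\,\xi(s)=\xi],\qquad
\mathcal{D}_s(g)=\int\nu_s(d\xi)\,r(\xi,d\xi')\,|g(\xi')-g(\xi)|^2 .
$$
Both $\nu_s$ and $g_s\nu_s$ solve the master equation, whose rates are bounded. With $g=g_s(\xi)$ and $g'=g_s(\xi')$, differentiation gives
$$
\frac d{ds}\int|g_s|^2d\nu_s=\int\nu_s\,r\,\big[2g\cdot(g'-g)-(|g'|^2-|g|^2)\big]=-\mathcal{D}_s(g_s).
$$
This identity does not require stationarity. Since $|g_s|\le1$, we have in every volume
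\begin{equation}\label{eq:budget}
\int_0^\infty\mathcal{D}_s(g_s)\,ds\le1 .
\end{equation}

\emph{Step 3: local equilibration.} Let $\Pi_s$ be the conditional expectation under $\nu_s$ given the rods outside $B$, the full states of the chains not touching $B$, and the identities and full states of the deep chains touching $B$. Write $\|\cdot\|_s$ for the norm of $L^2(\nu_s)$. We claim that, for $s\in[t,2t]$,
\begin{equation}\label{eq:poincare}
\|g-\Pi_sg\|_s^2\le b_B\,Lq^{-K}\,\mathcal{D}_s(g),
\end{equation}
with $b_B$ independent of $L$, $\Lambda$, $s$ and $g$.

The variables left free by the conditioning are the rods in $B$ and at most $6z|B|$ shallow chains. Let $\mu$ be the product measure in which each of these rods has law $dx_i$, and each of these chains has law $m(\zeta)/m_K$ on $k\le K$, with a factor $dy$ if it is bridged. The normalization obeys $m_K\le(K+1)/(1-q)$. By Lemma~\ref{lem:joint}, Step~1 and the boundedness of the energies, the conditional law has a density with respect to $\mu$ that lies between two positive constants independent of $L$, $\Lambda$ and $s$. Variances and Dirichlet forms under the two measures therefore agree up to constant factors. This is the comparison argument of Holley and Stroock~\cite{holley}.

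Under a product measure the variance is at most the sum of the mean variances in the separate variables. The term of a rod is bounded by a constant times its part of the Dirichlet form, by the single-rod gap. The term of a chain is at most the mean of $|g(\zeta,y)-g(o)|^2$. Join $(\zeta,y)$ to $o$ along the comb, keeping $y$ fixed until it is discarded. Apply Cauchy--Schwarz with Eq.~(\ref{eq:res}) and integrate over $y$. This bounds the term by a constant times $m_K\mathcal{R}_K=O(Lq^{-K})$ times the part of the Dirichlet form due to that chain. All the moves used here preserve the conditioning. Summing the terms and averaging over the conditioning proves Eq.~(\ref{eq:poincare}).

Equations~(\ref{eq:budget}) and (\ref{eq:poincare}), with $t=q^{-uL}$, give
\begin{equation}\label{eq:small}
\frac1t\int_t^{2t}\|g_s-\Pi_sg_s\|_s^2\,ds\le b_B\,Lq^{\delta L}\longrightarrow0 .
\end{equation}

\emph{Step 4: comparison with permanent networks.} The junctions of $S$ and the rods outside $\Lambda$ do not change during $[0,2t]$. Let $\hat f$ be the thermal average of $f$ in the permanent network that they define. Condition on the zipper histories. By Lemma~\ref{lem:joint}, $\hat f$ is the conditional expectation of both $f(0)$ and $f(s)$ given $\F_\Lambda(S)$. By the same lemma and Eq.~(\ref{eq:norm}), $\Pi_sf$ is the conditional expectation of $f(s)$ given the data $\F_B(S_s)$ at time $s$. These data include $\F_\Lambda(S)$. Averaging over the histories, we get
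$$
\E[f(0)\cdot\hat f]=\Phi_\Lambda(p),\qquad
\E|\Pi_sf-\hat f|^2=\Phi_B(p_s)-\Phi_\Lambda(p).
$$
Since $\Pi_s$ is an orthogonal projection,
\begin{equation}\label{eq:split}
C(s)=\E[f(0)\cdot\hat f]+\E[f(0)\cdot(\Pi_sf-\hat f)]+\int(g_s-\Pi_sg_s)\cdot f\,d\nu_s .
\end{equation}
By Eq.~(\ref{eq:p}) and monotonicity, the numbers $\Phi_\Lambda(p)$, $\Phi_B(p_s)$ and $\Phi(1-u)$ all lie in an interval of length
$$
\gamma=\Phi_B(1-u+b\sqrt\delta)-\Phi(1-u-2\delta).
$$
Consequently
$$
|C(s)-\Phi(1-u)|\le\gamma+\sqrt\gamma+\|g_s-\Pi_sg_s\|_s .
$$
Choose $B$ so that $\Phi_B(1-u)$ is close to $\Phi(1-u)$, and then choose $\delta$ small. Both functions are continuous at $1-u$, so we can arrange $\gamma+\sqrt\gamma\le\eta/2$. Equation~(\ref{eq:small}) completes the proof. \qed
\end{pf}

The theorem explains the form of the fit in Ref.~\cite{mfk}. For almost every $u$ the function $\Phi$ is differentiable at $1-u$. At times $t=t_*^{\,v}$ with $v$ near $u$, the limiting law is then
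\begin{equation}\label{eq:c}
A-c\ln t+o(|v-u|),\qquad
c=\frac{\Phi'(1-u)}{\ln t_*}=\frac{T}{\varepsilon L}\,\Phi'(1-u).
\end{equation}
Any fixed interval of $v$ contains a number of decades that diverges with $L$. Proposition~\ref{prop:static} shows that the decay is nontrivial. For dense torsional springs, taking $z$ large after $L$, it gives
\begin{equation}\label{eq:explicit}
\big\langle P_2({\bf n}(t)\cdot{\bf n}(0))\big\rangle\simeq1-\frac{6G}{zI}\,\frac1{1-\ln t/\ln t_*}.
\end{equation}
The mean logarithmic rate between the exponents $u_1$ and $u_2$ is thus $6G/[zI(1-u_1)(1-u_2)\ln t_*]$, to leading order in $1/z$.

In equilibrium neither the time average nor the particular rates of Table~\ref{tab} are needed.

\begin{cor}\label{cor:eq}
Let $t_w=\infty$ and $\varepsilon=\varepsilon_0$. For $u$ as in Theorem~\ref{th:main}, $C(t_*^{\,u})\to\Phi(1-u)$ as $M\to\infty$ and $\Lambda\uparrow\mathbb{Z}^3$. The limit is unchanged if each rate is multiplied by a state-dependent factor in a fixed interval $[1/\Gamma,\Gamma]$, the same for a move and its reverse.
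\end{cor}

\begin{pf}
A reversible stationary correlator is nonnegative and nonincreasing. So $C(t_*^{\,u})$ lies between its averages in Theorem~\ref{th:main} for the exponent $u$ and for a slightly smaller exponent. This proves the first claim. Monotonicity also shows that such convergence at all continuity points is equivalent to the same convergence for
$$
\tilde C(t)=\frac1t\int_0^\infty e^{-s/t}C(s)\,ds=\sup_g\Big\{2\E[f\cdot g]-\E|g|^2-\frac t2\,\mathcal{D}(g)\Big\}.
$$
The last expression is the variational formula for the resolvent, with $\mathcal{D}$ the stationary value of $\mathcal{D}_s$. The modified rates have the same equilibrium and change $\mathcal{D}$ by a factor of at most $\Gamma$. The modified transform therefore lies between $\tilde C(\Gamma t)$ and $\tilde C(t/\Gamma)$, which have the same limit. \qed
\end{pf}

This covers strain-assisted rupture, in which the last monomer of a bridge detaches at rate $qe^{U/T}$.

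Creep is obtained without assuming equilibrium or linear response. Let $f$ be a scalar, such as a component of ${\bf r}_0$. At time zero add $-Ff$ to the energy, with the rod rates adjusted to satisfy the same assumptions as before.

\begin{cor}\label{cor:creep}
For any force $F$ and all but countably many $u\in(0,1)$, the mean of $f(s)$ converges, in the sense of Eq.~(\ref{eq:main}), to $J(1-u)$, where
\begin{equation}
J(p)=\lim_{\Lambda\uparrow\mathbb{Z}^3}\E\,\frac{\E[fe^{Ff/T}|\F_\Lambda(S)]}{\E[e^{Ff/T}|\F_\Lambda(S)]}
\end{equation}
is the static response of the permanent network with a fraction $p$ of crosslinks.
\end{cor}

\begin{pf}
Let $\E_F$ refer to a sample prepared and aged with the force present, from the Gibbs state $\pi_F\propto e^{Ff/T}\pi$. Its zippers have the same law as before. By Lemma~\ref{lem:joint}, the required mean is $\E_F[w(0)f(s)]$, where $w=d\pi/d\pi_F$ is a bounded function of $x_0$.

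Repeat the proof of Theorem~\ref{th:main} with $w(0)$ in place of $f(0)$. The bounds on the last two terms of Eq.~(\ref{eq:split}) use only the boundedness of this factor. The first term becomes $\E_F[\hat w\hat f]$, with hats now denoting thermal averages under the force. This is a quarter of the difference between the functions $\Phi_\Lambda(p)$ for $w+f$ and $w-f$, so it converges as in Step~4 outside a countable set of $u$. Finally, $\E_F[\hat w\hat f]=\E_F[w\hat f]=\E\hat f$, which is the expression defining $J$. \qed
\end{pf}

For a weak force, $J(p)=\E f+F[\E f^2-\Phi(p)]/T+O(F^2)$. The rod then creeps with the same dependence on $\ln t$ as the correlator.

\section{Discussion and Conclusions}

We have proved that a network of interacting rods and identical adsorbing chains relaxes as a function of $\ln t/\ln t_*$. The logarithm fitted over two decades in Ref.~\cite{mfk} thereby has a counterpart that is an asymptotic law of the infinite system. The critical trap law of Ref.~\cite{bertin} appears as the argument of $\Phi$, with no random trap energies and no tuning of the temperature.

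The kinetics and the mechanics separate, because $\Phi$ does not depend on $\varepsilon$, $M$ or $t_w$. By Eq.~(\ref{eq:c}), loosening preserves the shape of the relaxation and multiplies its logarithmic rate, at a given stage $u$, by $\varepsilon_0/\varepsilon$. If the junctions transmit no force ($U=0$), then $\Phi$ is constant and the slow decay disappears. Both trends agree with the simulations~\cite{mfk}, and the first agrees with the creep experiments~\cite{nieuwland}. A further prediction is that $c$ decreases as $1/\ln t_w$ until the age reaches $e^{M\varepsilon_0/T}$.

Frustration is not required. Consider one mobile rod with $H=0$, attached to a clamped rod by a single chain with the energy (\ref{eq:spring}), so that no interactions compete. The proof of Theorem~\ref{th:main} applies with $B=\Lambda=\{0\}$, and $\Phi(p)=p\,\Phi(1)$, where $\Phi(1)\to1$ for a stiff spring. The limiting correlator is $\Phi(1)(1-\ln t/\ln t_*)$. In the full network, competing junctions affect the function $\Phi$, while the logarithmic clock comes from the chains.

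These results concern the model of Section~2 and are not theorems about the molecular dynamics of Ref.~\cite{mfk}. Our rods keep their neighbours, their interactions are bounded, and a bridge cannot slide along a fibril. The mean-square displacement obeys Theorem~\ref{th:main} with $f\propto{\bf r}_0$, but it is bounded, so we do not obtain the power laws fitted in that work. Corollary~\ref{cor:creep} describes a force on one rod rather than a macroscopic stress. In real walls, direct contacts between fibrils also carry much of the load~\cite{cosgrove,zhang}. Composites of bacterial cellulose with xyloglucan of controlled length and age would therefore be the most direct test of Eqs.~(\ref{eq:L}) and~(\ref{eq:c}).

\begin{thebibliography}{99}
\bibitem{cosgrove} D.J. Cosgrove, Plant Physiol. 189 (2022) 1246.
\bibitem{nieuwland} J. Nieuwland et al., Plant Cell 17 (2005) 2009.
\bibitem{mfk} O.V. Manyuhina, A. Fasolino, M.I. Katsnelson, Slow dynamics in a model of the cellulose network, arXiv preprint (June 2007).
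\bibitem{chaudhuri} P. Chaudhuri, P.I. Hurtado, L. Berthier, W. Kob, Relaxation dynamics in a transient network fluid with competing gel and glass phases, arXiv:1502.00249.
\bibitem{gotze} W. G\"otze, M. Sperl, Phys. Rev. E 66 (2002) 011405.
\bibitem{amir} A. Amir, Y. Oreg, Y. Imry, Proc. Natl. Acad. Sci. USA 109 (2012) 1850.
\bibitem{lomholt} M.A. Lomholt, L. Lizana, R. Metzler, T. Ambj\"ornsson, Phys. Rev. Lett. 110 (2013) 208301.
\bibitem{korchinski} D. Korchinski, D. Shohat, Y. Lahini, M. Wyart, Microscopic description of the intermittent dynamics driving logarithmic creep, arXiv:2409.17415.
\bibitem{dgz} A. Dembo, A. Guionnet, O. Zeitouni, Aging properties of Sinai's model of random walk in random environment, arXiv preprint (2001).
\bibitem{dembo} A. Dembo, J.-D. Deuschel, Ann. Inst. H. Poincar\'e Probab. Statist. 43 (2007) 461.
\bibitem{bertin} E. Bertin, J.-P. Bouchaud, Dynamical ultrametricity in the critical trap model, J. Phys. A 35 (2002) 3039, arXiv:cond-mat/0112187.
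\bibitem{green} M.S. Green, A.V. Tobolsky, J. Chem. Phys. 14 (1946) 80.
\bibitem{kittel} C. Kittel, Am. J. Phys. 37 (1969) 917.
\bibitem{white} S.R. White, M. Barma, J. Phys. A 17 (1984) 2995.
\bibitem{deam} R.T. Deam, S.F. Edwards, Phil. Trans. R. Soc. Lond. A 280 (1976) 317.
\bibitem{xing} X. Xing, B.-S. Lu, F. Ye, P.M. Goldbart, Generalized Deam--Edwards approach to the statistical mechanics of randomly crosslinked systems, arXiv:1305.0718.
\bibitem{lyons} R. Lyons, Y. Peres, Probability on Trees and Networks, Cambridge University Press, 2016, Chapters 2 and 3.
\bibitem{boumal} N. Boumal, A. Singer, P.-A. Absil, V.D. Blondel, Inf. Inference 3 (2014) 1.
\bibitem{abbe} E. Abbe, L. Massouli\'e, A. Montanari, A. Sly, N. Srivastava, Group synchronization on grids, arXiv:1706.08561.
\bibitem{garban} C. Garban, T. Spencer, Continuous symmetry breaking along the Nishimori line, arXiv:2109.01617.
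\bibitem{bpp} I. Benjamini, R. Pemantle, Y. Peres, Unpredictable paths and percolation, Ann. Probab. 26 (1998) 1198.
\bibitem{holley} R. Holley, D. Stroock, J. Stat. Phys. 46 (1987) 1159.
\bibitem{zhang} Y. Zhang, J. Yu, X. Wang, D.M. Durachko, S. Zhang, D.J. Cosgrove, Science 372 (2021) 706.
\end{thebibliography}

\end{document}
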